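\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dotle}{\mathrel{\dot\le}}
\newcommand{\dotge}{\mathrel{\dot\ge}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\Heq}{\boldsymbol H_{\rm eq}}
\newcommand{\pout}{P_{\rm out}}
\newcommand{\pe}{P_{\rm err}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\title{Diversity Order at All Rates in MIMO ISI Channels\\ with Single-Carrier Frequency-Domain Equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

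\begin{document}
\maketitle

\begin{abstract}
We determine the outage diversity of the minimum mean-square error (MMSE) single-carrier frequency-domain equalizer (SC-FDE) for every number of transmit antennas $M$ and receive antennas $N$, every channel memory $\nu$, every block length $L>\nu$, and every fixed rate $R>0$. Tajer and Nosratinia solved the case $M=N=1$. For several antennas at both ends, later work covered special block lengths and certain intervals of rates. Our formula closes the remaining gaps. It includes the isolated rates at which the diversity jumps, where the answer was unknown even in flat fading and can be a half-integer. For $\nu\ge1$, the full diversity $MN(\nu+1)$ is obtained exactly when $R\le M\log\frac{ML}{(M-1)L+\nu}$. The main step is the exact exponent of the probability that a random matrix polynomial nearly loses rank, by prescribed amounts, at prescribed points.
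\end{abstract}

\section{Introduction}

A single-carrier frequency-domain equalizer (SC-FDE) uses a cyclic prefix to split an inter-symbol interference (ISI) channel into frequency bins. It filters each bin separately and returns to the time domain for detection \cite{Falconer}. Every symbol is spread over all bins, so the MMSE receiver can tolerate a certain number of spectral nulls, and this number depends on the rate. Its diversity is decided by how unlikely it is that the channel has more nulls than that.

We first recall what is known. For one antenna at each end, Tajer and Nosratinia \cite{TN} found the outage diversity
\begin{equation}\label{eq:siso}
d=\min\{\nu+1,\ \lfloor 2^{-R}L\rfloor+1\}.
\end{equation}
In flat multiple-input multiple-output (MIMO) channels, the dependence of MMSE diversity on the rate was studied in \cite{HN,KCM}. It was determined in \cite{MN,DL}, except at the rates for which $M2^{-R/M}$ is an integer. At those rates the upper and lower bounds of \cite{MN} differ.

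For MIMO channels with a cyclic prefix, Mehana and Nosratinia \cite{MN} gave bounds that are tight for $M=1$. They also treated $L=\nu+1$, where the bins are independent. The closest result to ours is due to Dupuy and Loubaton \cite[Theorem 2]{DL}. For $N\ge M$, $L>M^2\nu$ and $1\le m\le M$, it states that
\begin{equation}\label{eq:DL}
d=m\big(N(\nu+1)-M+m\big)\quad\text{if}\quad (m-1)L+M(M-m+1)\nu<ML2^{-R/M}<mL .
\end{equation}
They point out that their bounds do not meet between these intervals.

This paper gives the diversity in all cases. Put
\[
n=\min\{M,N\},\quad \bar n=\max\{M,N\},\quad \Delta=\bar n-n,\quad
J=L\big(M2^{-R/M}-(M-N)^+\big).
\]
Note that $J<nL$. For $0\le j\le nL$ let $j_m=(j-mL)^+$ and
\begin{equation}\label{eq:delta}
\delta(j)=\min_{\substack{0\le m\le n\\ j_m\le (n-m)\nu}}
\Big\{m(\bar n\nu+\Delta+m)+(\Delta+m)j_m+\phi(j_m)\Big\}.
\end{equation}
Here $m$ is an integer, and $\phi(qL+r)=Lq^2+r(2q+1)$ for $0\le r<L$ is the least sum of squares of $L$ integers that add up to $qL+r$. We prove that
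\begin{equation}\label{eq:main}
d=\begin{cases}
0,& J<0,\\
\delta(\lfloor J\rfloor+1),& J>0\text{ not an integer},\\
\min\big\{\delta(J+1),\ 2\delta(J)+\frac{M-1}{2}\big\},& J\ge0\text{ an integer}.
\end{cases}
\end{equation}

In \eqref{eq:delta}, the channel produces $j$ nulls by losing rank $m$ at all frequencies and placing $j_m$ further nulls in individual bins. The difficulty is to show that nothing is cheaper. Unlike in the scalar case, the bins cannot be reduced to independent ones, and singular values may be small at many different scales. We use resolution of singularities \cite{Hironaka}, a standard tool for volume estimates \cite{Watanabe}, to reduce the question to a lower bound on the order of a Jacobian. We prove that bound in coordinates built from the roots of nested principal minors. Such coordinates come from Gelfand--Zeitlin theory \cite{KW} and from separation of variables \cite{Sklyanin}.

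Section~\ref{sec:model} describes the system. Section~\ref{sec:mmse} proves \eqref{eq:main} and relates it to error probability. Section~\ref{sec:examples} gives examples and Section~\ref{sec:concl} concludes. The two technical lemmas are proved in the appendices.

\section{System Description}\label{sec:model}

\subsection{Transmission Model}

The channel is the $N\times M$ matrix polynomial
\[
H(z)=H_0+H_1z+\dots+H_\nu z^\nu ,
\]
where $z$ is the unit delay. Its $D=MN(\nu+1)$ coefficients are independent $\mathcal{CN}(0,1)$ variables. They are known to the receiver and are constant over a codeword. We identify $H$ with its coefficient vector in $\C^D$. All norms are Euclidean (Frobenius).

After removal of the prefix, a block of length $L\ge\nu+1$ obeys
\[
\by=\sqrt\rho\,\Heq\bx+\bn .
\]
Here $\rho$ is the signal-to-noise ratio per transmit antenna, the symbols have unit power, and $\bn$ is unit white Gaussian noise. The discrete Fourier transform turns the block-circulant matrix $\Heq$ into a block-diagonal one with blocks
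\[
\Lambda_k=H(z_k),\qquad z_k=e^{-2\pi\sqrt{-1}\,(k-1)/L},\qquad k=1,\dots,L .
\]
Let $\lambda_{k,1}\le\dots\le\lambda_{k,n}$ be the squared singular values of $\Lambda_k$. Let $\mu_1\le\dots\le\mu_{nL}$ be all of these numbers in increasing order, and set $\lambda_{k,0}=\mu_0=0$.

\subsection{Diversity Analysis}

The MMSE error covariance is $\bE=(I+\rho\Heq^H\Heq)^{-1}$. Each of its diagonal $M\times M$ blocks equals
\[
E=\frac1L\sum_{k=1}^L(I+\rho\Lambda_k^H\Lambda_k)^{-1}.
\]
The symbols of antenna $i$ have unbiased signal-to-interference-plus-noise ratio $1/E_{ii}-1$. As in \cite{TN,MN,DL}, the antennas are encoded jointly, $R$ does not include the prefix overhead, and
\[
\pout=P\Big[-\sum_{i=1}^M\log E_{ii}<R\Big],\qquad
d=-\lim_{\rho\to\infty}\frac{\log\pout}{\log\rho}.
\]
The symbol $\log$ denotes the binary logarithm. We write $f\doteq\rho^{-d}$ if $f=\rho^{-d+o(1)}$, and use $\dotle$ and $\dotge$ likewise \cite{ZT}. The letter $C$ denotes positive constants, independent of $\rho$ and $H$, that may change from line to line.

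\section{Diversity Analysis of MMSE SC-FDE}\label{sec:mmse}

For an $M\times M$ Hermitian matrix $A$, let $A^\circ=A-\frac{\tr A}{M}I$, and let $\dev(A)$ be the norm of the diagonal of $A^\circ$. The mean of the $E_{ii}$ is
\[
\bar E=2^{-R/M}+\frac{S-J}{ML},\qquad\text{where}\quad S=\sum_{l=1}^{nL}\frac1{1+\rho\mu_l}.
\]
Since $0<E_{ii}\le1$, Taylor's formula gives $\sum_i\ln E_{ii}\le M\ln\bar E-\frac12\dev(E)^2$. If $\dev(E)\le\bar E/2$, it also gives $\sum_i\ln E_{ii}\ge M\ln\bar E-2\dev(E)^2/\bar E^2$. Hence, for a constant $C_0$,
\begin{align}
\text{outage}\ &\Longrightarrow\ S>J\ \text{ and }\ \dev(E)^2\le C_0(S-J),\label{eq:nec}\\
\text{outage}\ &\Longleftarrow\ S>J\ \text{ and }\ \dev(E)^2\le (S-J)/C_0.\label{eq:suf}
\end{align}
Outage thus needs enough nulls, and it needs them to affect the antennas evenly. We study these two requirements in turn.

\subsection{Outage Analysis}

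We first replace probabilities by volumes.

\begin{lemma}\label{lem:vol}
For a measurable set $\mathcal A\subset\C^D$, let $V(\rho)=\vol\{H:\|H\|\le1,\ \sqrt\rho H\in\mathcal A\}$. Each of the bounds $V(\rho)\dotle\rho^{-d}$ and $V(\rho)\dotge\rho^{-d}$ implies the same bound for $P[\sqrt\rho H\in\mathcal A]$.
\end{lemma}
\begin{proof}
The density of $H$ is bounded, and it is bounded below on the unit ball. By scaling,
\[
C^{-1}V(\rho)\le P[\sqrt\rho H\in\mathcal A]\le C(\log\rho)^{2D}\,V(\rho\log^2\rho)+P[\|H\|>\log\rho].
\]
The last term decays faster than every power of $\rho$.
\end{proof}

The outage event depends only on $\sqrt\rho H$, so the lemma applies to it. From now on $V(\rho)$ is the volume of the outage event within the unit ball.

A \emph{pattern} is a vector $\bc\in\{0,\dots,n\}^L$, which prescribes $c_k$ nulls in bin $k$. Write $|\bc|=\sum_kc_k$. Call $m\in\{0,\dots,n\}$ \emph{admissible} for $\bc$ if
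\[
\sum_k(c_k-m)^+\le(n-m)\nu .
\]
The value $m=n$ is always admissible. Define
\[
F(m,\bc)=m(\bar n\nu+\Delta+m)+\sum_k(c_k-m)^+(\Delta+c_k),\qquad
\kappa(\bc)=\min_{m\text{ admissible}}F(m,\bc).
\]
With $e_k=(c_k-m)^+$, the sum in $F$ equals $\sum_ke_k(\Delta+m+e_k)$. If $|\bc|=j$, then $\sum_ke_k\ge j_m$. For fixed $m$ the best choice has $\sum_ke_k=j_m$, with the $e_k$ as equal as possible. Therefore
\begin{equation}\label{eq:kd}
\delta(j)=\min_{|\bc|=j}\kappa(\bc).
\end{equation}
The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:nulls}
Let $\bc$ be a pattern.
\begin{itemize}
\item[(a)] For every fixed $\gamma>0$,
\[
\vol\{\|H\|\le1,\ \lambda_{k,c_k}\le\gamma/\rho\ \text{ for all }k\}\dotge\rho^{-\kappa(\bc)}.
\]
\item[(b)] Let the pattern $\bc'$ be equal to $\bc$, or be obtained from it by increasing one entry by one. For all rational $0\le\beta\le T$ and every fixed $C$,
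\[
\vol\{\|H\|\le C,\ \lambda_{k,c_k}\le C\rho^{-T},\ \lambda_{k,c'_k}\le C\rho^{-\beta}\ \text{ for all }k\}
\dotle\rho^{-\beta\kappa(\bc')-(T-\beta)\kappa(\bc)} .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Transposition preserves singular values, so we may take $H$ of size $\bar n\times n$. Part (b) is proved in Appendix~\ref{app:nulls}.

For (a), fix an admissible $m$, and let $s=n-m$ and $e_k=(c_k-m)^+$. We find a complex submanifold of codimension at most $F(m,\bc)$ on which $\lambda_{k,c_k}=0$ for all $k$. If $s=0$, take the point $H=0$.

Suppose $s>0$. List the points $z_k$ in order, repeating $z_k$ exactly $e_k$ times, and deal the list cyclically into $s$ groups. Since $e_k\le s$ and $\sum e_k\le s\nu$, each group consists of at most $\nu$ distinct points. Let $K_0(z)$ be the $\bar n\times s$ diagonal matrix whose diagonal entries are the monic polynomials with these groups as roots. Then $K_0(z_k)$ has rank $s-e_k$.

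Among $\bar n\times s$ polynomials $K$ of degree at most $\nu$ near $K_0$, the condition $\operatorname{rank}K(z_k)\le s-e_k$ says that a Schur complement vanishes. This is $e_k(\Delta+m+e_k)$ equations. The map $(K,Y)\mapsto K\,[I_s\ \ Y]$, with $Y\in\C^{s\times m}$, is injective near $(K_0,0)$, because the columns of $K_0$ are independent over $\C$. The image of the solutions therefore contains a submanifold of dimension at least
\[
\bar ns(\nu+1)-\sum_ke_k(\Delta+m+e_k)+sm=D-F(m,\bc).
\]
On it, $\Lambda_k$ has at least $m+e_k\ge c_k$ zero singular values. Scale a piece of it into the open unit ball. Singular values are Lipschitz, so a tube of radius $C^{-1}\rho^{-1/2}$ around this piece lies in the set in (a). The tube has volume at least $C^{-1}\rho^{-F(m,\bc)}$.
\end{proof}

Summing over patterns and using \eqref{eq:kd}, we obtain, for fixed $\gamma>0$ and rational $T>0$,
\begin{equation}\label{eq:mu}
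\vol\{\|H\|\le1,\ \mu_j\le\gamma\rho^{-T}\}\doteq\rho^{-T\delta(j)} .
\end{equation}
The following lemma deals with the second requirement. We write $\Pi_V$ for the orthogonal projection onto a subspace $V$.

\begin{lemma}\label{lem:bal}
Let $M\ge2$. There is a constant $C$, depending only on $M$ and $L$, for which the following hold for all $\epsilon>0$.
\begin{itemize}
\item[(a)] If $A$ is Hermitian, $A^\circ\ne0$, and $U$ is a Haar unitary matrix, then $P[\dev(U^HAU)\le\epsilon]$ is within a factor $C$ of $\min\{1,\epsilon/\|A^\circ\|\}^{M-1}$.
\item[(b)] There is a random matrix $g$, with values in a compact subset of $GL_M(\C)$, such that
\[
P\Big[\dev\Big(\sum_{k=1}^L\Pi_{g^{-1}V_k}\Big)\le\epsilon\Big]\le C\epsilon^{M-1}
\]
for all subspaces $V_1,\dots,V_L$ of $\C^M$ of which at least one is neither $0$ nor $\C^M$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bal}.
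\end{proof}

The substitution $H\mapsto HU$ preserves volume, $\|H\|$ and $S$, and it replaces $E$ by $U^HEU$. Averaging over $U$ and using \eqref{eq:suf} and Lemma~\ref{lem:bal}(a) gives
\begin{equation}\label{eq:low}
V(\rho)\ge C^{-1}\int_{\|H\|\le1,\ S>J}(S-J)^{(M-1)/2}\,dH .
\end{equation}
For $M=1$ this is immediate. We can now treat all but finitely many rates.

\begin{theorem}[Outage Probability for Non-Integer $J$]\label{th:1}
If $J<0$, then $d=0$. If $J>0$ is not an integer, then $d=\delta(\lfloor J\rfloor+1)$.
\end{theorem}
\begin{proof}
If $J<0$, then $S-J\ge|J|$, and \eqref{eq:low} bounds $V(\rho)$ below by a constant.

Let $J\ge0$ and $j=\lfloor J\rfloor+1$. Choose $\gamma>0$ with $j/(1+\gamma)>J$. On the event $\mu_j\le\gamma/\rho$, the difference $S-J$ exceeds a positive constant. By \eqref{eq:mu} and \eqref{eq:low},
\begin{equation}\label{eq:low1}
V(\rho)\dotge\rho^{-\delta(\lfloor J\rfloor+1)}\qquad\text{for every }J\ge0 .
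\end{equation}
Conversely, $S\le j-1+nL/(1+\rho\mu_j)$. If $J>j-1$, then $S>J$ forces $\mu_j\le C/\rho$. Now \eqref{eq:nec} and \eqref{eq:mu} give the matching upper bound.
\end{proof}

When $J$ is an integer there is a second route to outage. It uses exactly $J$ nulls, but they must be much deeper and almost perfectly balanced among the antennas.

\begin{theorem}[Outage Probability for Integer $J$]\label{th:2}
If $J=j$ is a nonnegative integer, then
\[
d=\min\Big\{\delta(j+1),\ 2\delta(j)+\frac{M-1}2\Big\}.
\]
\end{theorem}
\begin{proof}
\emph{Lower bound on $V$.} The first term comes from \eqref{eq:low1}. For the second, suppose that $\|H\|\le1$ and $\mu_j\le\gamma\rho^{-2}$. Since $j<nL$ and $\mu_{j+1}\le C$,
\[
S-j\ge-\frac{j\gamma}{\rho}+\frac1{1+C\rho}.
\]
For small $\gamma$ this exceeds a constant multiple of $1/\rho$. Then \eqref{eq:mu} and \eqref{eq:low} give $V(\rho)\dotge\rho^{-2\delta(j)-(M-1)/2}$.

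\emph{Upper bound on $V$.} Let $\eta$ be the reciprocal of a large integer. By \eqref{eq:mu}, the channels with $\mu_{j+1}\le\rho^{-1+\eta}$ have volume $\dotle\rho^{-(1-\eta)\delta(j+1)}$. Every other channel in the unit ball satisfies
\[
\rho^{-\beta-\eta}<\mu_{j+1}\le C\rho^{-\beta}\quad\text{for some }\beta\in\{0,\eta,\dots,1-2\eta\}.
\]
Fix $\beta$, and put $T=2-\beta-\eta$ and $\xi=\rho^{1-T}$. Then $\xi\to0$ and
\[
S-j\le nL\xi-\frac{\rho\mu_j}{1+\rho\mu_j}.
\]
By \eqref{eq:nec}, outage implies $\mu_j\le C\rho^{-T}$ and $\dev(E)\le C\sqrt\xi$.

Fix also the patterns $\bc$ and $\bc'$ that record the bins of $\mu_1,\dots,\mu_j$ and of $\mu_1,\dots,\mu_{j+1}$. Let $\mathcal B$ be the set of outage channels in the unit ball with these data. We claim that
\begin{equation}\label{eq:claim}
\vol\mathcal B\dotle\rho^{-\beta\delta(j+1)-(T-\beta)\delta(j)-(T-1)(M-1)/2}.
\end{equation}
The negative of this exponent is $\beta\delta(j+1)+(1-\beta)\big(2\delta(j)+\frac{M-1}2\big)-O(\eta)$. There are finitely many choices of $(\beta,\bc,\bc')$, so the theorem follows from \eqref{eq:claim} on letting $\eta\to0$.

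For $M=1$, the claim follows from Lemma~\ref{lem:nulls}(b). Let $M\ge2$, and put $r_k=c_k+(M-N)^+$.

Suppose first that $0<r_k<M$ for some $k$. Let $\mathcal F$ be the set in Lemma~\ref{lem:nulls}(b), restricted by the further conditions $\lambda_{k,c_k+1}\ge C^{-1}\rho^{-\beta-\eta}$ whenever $c_k<n$. Take $g$ from Lemma~\ref{lem:bal}(b). Multiplication by $g$ changes singular values and volumes by bounded factors. So, for large $C$, $Hg\in\mathcal B$ implies $H\in\mathcal F$, and
\[
\vol\mathcal B\le C\int_{\mathcal F}P_g[Hg\in\mathcal B]\,dH .
\]
For $H\in\mathcal F$, let $V_k$ be spanned by the eigenvectors for the $r_k$ smallest eigenvalues of $\Lambda_k^H\Lambda_k$. The matrix $\rho\Lambda_k^H\Lambda_k$ is the sum of two positive semidefinite matrices. One has norm $O(\xi)$. The other has kernel $V_k$, and its nonzero eigenvalues are at least $1/(C\xi)$. Hence
\[
(I+\rho g^H\Lambda_k^H\Lambda_kg)^{-1}=\Pi_{g^{-1}V_k}+O(\xi).
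\]
Thus $Hg\in\mathcal B$ implies $\dev(\sum_k\Pi_{g^{-1}V_k})\le C\sqrt\xi$, an event of probability at most $C\xi^{(M-1)/2}$. Together with Lemma~\ref{lem:nulls}(b) and \eqref{eq:kd}, this proves \eqref{eq:claim}.

Suppose next that every $r_k$ is $0$ or $M$. If $N<M$, this would force $j=nL$. So $N\ge M=n$ and $j=J>0$. Exactly $u=j/n$ entries of $\bc$ equal $n$, the others are zero, and $1\le u<L$. If $u>\nu$, interpolation gives $\|H\|^2\le C\rho^{-T}$. This contradicts $\mu_{j+1}>\rho^{-\beta-\eta}$, so $\mathcal B$ is empty for large $\rho$. If $u\le\nu$, then for every $m$,
\[
F(m,\bc)=m(\bar n\nu+\Delta+m)+u(n-m)\bar n\ge un\bar n .
\]
Move one null of $\bc$ to an empty bin. For the new pattern, $m=0$ is admissible and gives the value $un\bar n-2(n-1)$. Hence $\kappa(\bc)\ge\delta(j)+2(M-1)$. Since $T-\beta\ge T-1$, Lemma~\ref{lem:nulls}(b) again gives \eqref{eq:claim}.
\end{proof}

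Theorems~\ref{th:1} and~\ref{th:2} establish \eqref{eq:main}. We record three consequences.

\begin{corollary}[Outage Probability]\label{cor}\leavevmode
\begin{itemize}
\item[(a)] If $1\le m\le n$ and $(m-1)L+(n-m+1)\nu<J<mL$, then $d=m(\bar n\nu+\Delta+m)$.
\item[(b)] If $\nu\ge1$, then $d=MN(\nu+1)$ if and only if $R\le M\log\frac{ML}{(M-1)L+\nu}$.
\item[(c)] If $M=1$, then $d=N\min\{\nu+1,\lfloor2^{-R}L\rfloor+1\}$.
\end{itemize}
\end{corollary}
\begin{proof}
The constraint in \eqref{eq:delta} says that $j\le mL+(n-m)\nu$, and the right side increases with $m$. So for $(m-1)L+(n-m+1)\nu<j\le mL$, the minimum is attained at $m$. This gives (a).

The rate condition in (b) says that $J\ge j^*=(n-1)L+\nu$. From \eqref{eq:delta}, $\delta$ is nondecreasing, $\delta(j)=D$ for $j>j^*$, and $\delta(j^*)=D-(n+\bar n-1)$. Also $2\delta(j^*)\ge D$, because $D\ge2n\bar n\ge2(n+\bar n-1)$. Now apply \eqref{eq:main}.

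For (c), we have $J=2^{-R}L$ and $\delta(j)=N\min\{j,\nu+1\}$. Hence $\delta(j+1)\le2\delta(j)$ for $j\ge1$.
\end{proof}

Part (c) recovers \eqref{eq:siso} and its extension in \cite{MN}. Part (a) contains \eqref{eq:DL}. For $N\ge M$ it removes the condition $L>M^2\nu$, and it replaces the margin $M(M-m+1)\nu$ by $(M-m+1)\nu$.

\begin{remark}
The fading law entered only through Lemma~\ref{lem:vol}. Formula \eqref{eq:main} therefore holds for every Gaussian law with nonsingular covariance and arbitrary mean. This includes unequal tap powers, correlation across taps and antennas, and Rician fading.
\end{remark}

\subsection{Error Probability Analysis}

Let a codeword occupy $B$ blocks with the same channel. In each block the equalizer output is
\[
\hat\bx=\sqrt\rho\,\bE\Heq^H\by=(I-\bE)\bx+\tilde\bn,\qquad\tilde\bn\sim\mathcal{CN}(0,\bE-\bE^2).
\]
The decoder selects the codeword nearest to the concatenated output. Let $\pe$ be its error probability, averaged over messages and channels. The next theorem shows that the outage diversity is achievable with this decoder, and that the code length must in general grow with $\rho$. Part (a) is Shannon's spherical coding argument \cite{Shannon}.

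\begin{theorem}[Error Probability]\label{th:3}\leavevmode
\begin{itemize}
\item[(a)] If $J>0$ is not an integer, there are unit-power codes of rate at least $R$, with $B=O(\log\rho)$, for which $\pe\dotle\rho^{-\delta(\lfloor J\rfloor+1)}$.
\item[(b)] Every fixed code with two or more distinct codewords has $\pe\dotge\rho^{-(\Delta+1)}$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Choose $\gamma>0$ with $J-\gamma>\lfloor J\rfloor$. As in Theorem~\ref{th:1}, $P[S>J-\gamma]\dotle\rho^{-\delta(\lfloor J\rfloor+1)}$. Fix a channel outside this event, so that $\bar E\le2^{-R/M}-\gamma/(ML)$.

Let $\ell=BML$, and draw $\lceil2^{\ell R/M}\rceil$ codewords independently and uniformly from the sphere of radius $\sqrt\ell$ in $\C^\ell$. Write the transmitted word as a normalized Gaussian vector. Since $0\preceq\bE\preceq I$, Bernstein's inequality for Gaussian quadratic forms applies uniformly in $H$. It shows that $\operatorname{Re}\bx^H\hat\bx/\ell$ and $\|\hat\bx\|^2/\ell$ are within any fixed tolerance of $1-\bar E$, except with probability $Ce^{-\ell/C}$.

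The angle between $\bx$ and $\hat\bx$ is then acute, and its squared sine is at most $q=2^{-R/M}-\gamma/(2ML)$. Each other codeword is at least as close with probability at most $q^{\ell-1}$. By the union bound, the conditional error probability is at most $Ce^{-\ell/C}$. Take $B$ to be a large multiple of $\log\rho$, and choose a code no worse than the ensemble average.

(b) Take codewords $\bx\ne\bx'$. Their difference has a nonzero component $s\in\C^M$ in some bin $k$ of some block. The matrix $\Lambda_k$ has i.i.d.\ Gaussian entries. By the Wishart density, $P[1\le\rho\lambda_{k,1}\le2]\doteq\rho^{-(\Delta+1)}$. The corresponding right singular vector $w$ is isotropic and independent of the singular values, so $|w^Hs|\ge1/C$ with constant probability.

On these events the noise variance along $w$ in bin $k$ is $\rho\lambda_{k,1}/(1+\rho\lambda_{k,1})^2\ge2/9$. So the Gaussian variable $\operatorname{Re}(\bx'-\bx)^H\tilde\bn$ has variance bounded away from zero. When $\bx$ is sent, an error occurs if this variable exceeds a constant that depends only on the code. That happens with probability bounded away from zero.
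\end{proof}

\begin{remark}
Part (b) applies to uncoded symbols with a slicer, and gives an exponent of at most one when $M=N=1$. The equality of the error and outage exponents in \cite[Theorem 3]{TN} therefore cannot hold for uncoded transmission when \eqref{eq:siso} exceeds one. The channels responsible are those with $\rho\lambda_{k,1}$ of order one. The outage formula \eqref{eq:siso} is unaffected.
\end{remark}

\section{Numerical Examples}\label{sec:examples}

The values in this section are evaluations of \eqref{eq:main}, not simulations. For $\nu=3$ and $L=16$, the function $\delta(j)$ is as follows.
\begin{center}
\begin{tabular}{c|ccccccccccc}
$j$&1&2&3&4&5&6&7--16&17&18&19&20--32\\\hline
$M=2,\ N=2$&1&2&3&4&5&6&7&9&11&13&16\\
$M=2,\ N=4$&3&6&9&12&15&15&15&19&23&27&32
\end{tabular}
\end{center}
In both rows $J=32\cdot2^{-R/2}$ and $\delta(j+1)\le2\delta(j)$, so $d=\delta(\lfloor J\rfloor+1)$ at every rate. Formula \eqref{eq:DL} covers $12<J<16$ and $22<J<32$.

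The second term in Theorem~\ref{th:2} can be the smaller one. In the flat $2\times2$ channel, $d=4$ for $R<2$ and $d=1$ for $R>2$, while $d=5/2$ at $R=2$. This value can also be seen directly. If $h_1,h_2$ are the columns of $H$, outage at $R=2$ is the event
\[
\rho^2|\det H|^2<1-\Big(\sqrt{1+\rho\|h_1\|^2}-\sqrt{1+\rho\|h_2\|^2}\Big)^2 .
\]
For columns of typical size, the small determinant costs $\rho^{-2}$ and the matching of the two norms costs $\rho^{-1/2}$. Half-integers also occur with memory: $M=N=2$, $\nu=1$, $L=2$ and $R=2$ give $d=\min\{5,9/2\}=9/2$.

\section{Discussion and Conclusion}\label{sec:concl}

The outage diversity of MMSE SC-FDE is given by \eqref{eq:main} for all antenna numbers, memories, block lengths $L>\nu$, and rates. As the rate decreases, the diversity passes through the values $m(\bar n\nu+\Delta+m)$ that come from a loss of rank at all frequencies. Between them it climbs in smaller steps, which come from nulls in individual bins. The bins and the antennas trade off through the minimum in \eqref{eq:delta}.

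Some finer questions remain. We have not determined the constant or the power of $\log\rho$ that multiplies $\rho^{-d}$. The coding statement in Theorem~\ref{th:3}(a) excludes integer $J$. Singular tap covariances, such as delay profiles with missing taps, are outside our model.

\appendix

\section{Proof of Lemma \ref{lem:nulls}(b)}\label{app:nulls}

Throughout, $H$ has size $\bar n\times n$. Define
\[
\hat b_{k,p}=\begin{cases}T,&p\le c_k,\\ \beta,&c_k<p\le c_k',\\0,&p>c_k',\end{cases}
\qquad\qquad\Gamma=\beta\kappa(\bc')+(T-\beta)\kappa(\bc).
\]
We must show that the bounded set on which $\lambda_{k,p}\le C\rho^{-\hat b_{k,p}}$ for all $k,p$ has volume $\dotle\rho^{-\Gamma}$.

\subsection{Reduction to a Jacobian Inequality}

Let $\Bbbk$ be an algebraic closure of the fraction field of $\C[[y_1,\dots,y_D]]$. Let $\K=\bigcup_{q\ge1}\Bbbk((t^{1/q}))$ be the field of Puiseux series, which is algebraically closed. Let $v$ be the order in $t$. An element is \emph{integral} if $v\ge0$. The derivations $\partial/\partial y_i$ extend to $\Bbbk$ and act termwise on $\K$. They do not decrease $v$.

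Write $df=\sum_i(\partial f/\partial y_i)\,dy_i$. The order $v$ of a differential form is the least order of its coefficients. Then
\begin{equation}\label{eq:rules}
v(\omega\wedge\omega')\ge v(\omega)+v(\omega'),\qquad v(df/f)\ge0,\qquad v(df)\ge v(f-\zeta)\quad(\zeta\in\C).
\end{equation}
For a matrix or a polynomial $Q$, the symbol $dQ$ denotes the wedge product of the differentials of its free coefficients. An empty product is $1$, and signs will not matter. If $dQ\ne0$, these coefficients are algebraically independent over $\C$. If $f$ is algebraic over the field that they generate, then $dQ\wedge df=0$.

For a polynomial in $z$, let $v$ be the least order of its coefficients. This extends to a valuation on $\K(z)$, the Gauss valuation. Evaluating a polynomial at a complex number does not decrease $v$.

For a matrix $Q$ over $\K$ or $\K(z)$, let $v_r(Q)$ be the least order of an $r\times r$ minor. If $Q$ has $n$ independent columns, its \emph{exponents} $s_1\ge\dots\ge s_n$ are defined by $v_r(Q)=s_{n-r+1}+\dots+s_n$. By the Smith normal form, $Q$ can be brought to diagonal form with entries $t^{s_p}$ by integral row and column operations with integral inverses.

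\begin{lemma}\label{lem:key}
Let $H(z)$ be an $\bar n\times n$ polynomial of degree at most $\nu$, with integral coefficients in $\K$ and $dH\neq0$. Suppose that the exponents $b_{k,p}$ of $H(z_k)$ satisfy $b_{k,p}\ge\hat b_{k,p}$ for all $k,p$. Then $v(dH)\ge\Gamma$.
\end{lemma}

We first deduce Lemma~\ref{lem:nulls}(b). We use Hironaka's theorem \cite{Hironaka} in the following form. Given finitely many nonzero polynomial ideals on $\C^D$, there is a proper birational map $\pi$ from a smooth variety onto $\C^D$ with this property. Every point of the variety is the origin of local coordinates $u_1,\dots,u_D$ in which each pulled-back ideal is generated by a monomial, and the Jacobian of $\pi$ is a unit times a monomial $\prod u_i^{A_i-1}$, with $A_i\ge1$.

Apply this to the ideals of $r\times r$ minors of $H(z_k)$, for all $r$ and $k$. The preimage of a closed ball is compact. It is covered by finitely many coordinate polydiscs $|u_i|<1$ on which all units are bounded above and below.

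In one polydisc, put $|u_i|^2=\rho^{-w_i}$, with $w_i\ge0$. The product of the $r$ largest $\lambda_{k,p}$ is comparable to the sum of the squared moduli of the $r\times r$ minors of $\Lambda_k$. Hence $\lambda_{k,p}$ is comparable to $\rho^{-b_{k,p}(w)}$, for a linear form $b_{k,p}$ with integer coefficients. After integration over the arguments of the $u_i$, the volume element is at most $C(\ln\rho)^D\rho^{-A\cdot w}dw$. Our set lies in the region
\begin{equation}\label{eq:poly}
w\ge0,\qquad b_{k,p}(w)\ge\hat b_{k,p}-C/\ln\rho\quad\text{for all }k,p .
\end{equation}

Let $w\ge0$ be rational, with $b_{k,p}(w)\ge\hat b_{k,p}$ for all $k,p$. Substitute $u_i=y_it^{w_i}$ in the power series of $\pi$. This gives a polynomial $H$ with integral coefficients in $\K$, exponents $b_{k,p}(w)$ at $z_k$, and $v(dH)=A\cdot w$. Lemma~\ref{lem:key} gives $A\cdot w\ge\Gamma$. Rational points are dense in this rational polyhedron, so the inequality holds on all of it.

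By linear programming duality, $A\cdot w\ge\Gamma-C/\ln\rho$ on \eqref{eq:poly}. If the polyhedron is empty, then so is \eqref{eq:poly} for large $\rho$. Since every $A_i\ge1$, the integral over \eqref{eq:poly} is at most $C(\ln\rho)^D\rho^{-\Gamma}$. It remains to prove Lemma~\ref{lem:key}.

\subsection{Two Lemmas on Matrix Polynomials}

Write $Q^{[r]}$ for the leading $r\times r$ block of $Q$, and $\mathrm V(\chi)$ for the Vandermonde product of the roots of $\chi$. For a monic polynomial $\chi$ with roots $x_i$,
\begin{equation}\label{eq:vand}
d\chi=\pm\mathrm V(\chi)\bigwedge_idx_i .
\end{equation}

\begin{lemma}\label{lem:GZ}
Let $P(z)=z^\nu I+\cdots$ be an $n\times n$ polynomial over $\K$ with $dP\ne0$. Each $\chi_r=\det P^{[r]}$ has simple roots $x_{r,1},\dots,x_{r,r\nu}$, and there are nonzero $\alpha_{r,i}\in\K$ such that
\[
dP=\pm\,d\chi_n\wedge\bigwedge_{r<n}\ \bigwedge_{i\le r\nu}\Big(dx_{r,i}\wedge\frac{d\alpha_{r,i}}{\alpha_{r,i}}\Big).
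\]
\end{lemma}
\begin{proof}
The coefficients of $P$ are algebraically independent. The discriminant of $\chi_r$ is a nonzero polynomial in them, as a diagonal example shows. So the roots are simple.

We argue by induction, starting from $P^{[1]}=\chi_1$. Write
\[
P^{[r+1]}=\begin{pmatrix}Q&\mathsf b\\ \mathsf c&\mathsf e\end{pmatrix},\qquad
Q(z)^{-1}=\sum_{i=1}^{r\nu}\frac{\varphi_i\psi_i}{z-x_i},
\]
where $x_i=x_{r,i}$. The residues have rank one because the roots are simple. Choose the columns $\varphi_i$ and rows $\psi_i$ algebraic over the field generated by the coefficients of $Q$. Put $\alpha_i=\psi_i\mathsf b(x_i)$ and $\gamma_i=\mathsf c(x_i)\varphi_i$.

The sum $\sum_i\alpha_i\gamma_i$ is the coefficient of $z^{-1}$ in the expansion of $\mathsf cQ^{-1}\mathsf b$ at infinity. It is a bilinear form in the coefficients of $\mathsf c$ and $\mathsf b$, both of degree less than $\nu$. Since $Q^{-1}=z^{-\nu}I+O(z^{-\nu-1})$, its matrix is block anti-triangular with identity blocks on the anti-diagonal. So the linear maps $\mathsf b\mapsto(\alpha_i)$ and $\mathsf c\mapsto(\gamma_i)$ have determinants with product $\pm1$. In particular $\alpha_i\ne0$, and
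\[
dQ\wedge d\mathsf b\wedge d\mathsf c=\pm\,dQ\wedge\bigwedge_i\frac{d\alpha_i}{\alpha_i}\wedge\bigwedge_id(\alpha_i\gamma_i).
\]
Let $\tilde{\mathsf e}$ be $\mathsf e$ minus the polynomial part of $\mathsf cQ^{-1}\mathsf b$. It is monic of degree $\nu$, and we may replace $d\mathsf e$ by $d\tilde{\mathsf e}$ in $dP^{[r+1]}$. The Schur complement formula gives
\[
\chi_{r+1}=\tilde{\mathsf e}\,\chi_r-\sum_i\alpha_i\gamma_i\,\frac{\chi_r}{z-x_i}.
\]
For fixed $Q$, this is an affine map from $(\tilde{\mathsf e},(\alpha_i\gamma_i))$ to $\chi_{r+1}$. Its determinant is $\pm\mathrm V(\chi_r)$, by division with remainder and Lagrange interpolation. Therefore
\[
dP^{[r+1]}=\pm\,\mathrm V(\chi_r)^{-1}\,dQ\wedge\bigwedge_i\frac{d\alpha_i}{\alpha_i}\wedge d\chi_{r+1}.
\]
Insert the induction hypothesis for $dQ$ and apply \eqref{eq:vand} to $\chi_r$.
\end{proof}

The second lemma says that small singular values at a point force roots of the determinant to lie near that point.

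\begin{lemma}\label{lem:roots}
Let $Q(z)$ be an $r\times r$ polynomial over $\K$ whose determinant has simple, integral roots $x_l$. Let $\zeta\in\C$ with $\det Q(\zeta)\ne0$. Number the roots so that $\theta_l=v(x_l-\zeta)$ is nonincreasing. Let $a_p$ and $b_p$ be the exponents of $Q(z)$ and of $Q(\zeta)$. Then, for $i,q\ge0$ with $i+q\le r$,
\[
\sum_{l>i}\theta_l\ge\sum_{p=1}^q(b_{p+i}-a_p).
\]
\end{lemma}
\begin{proof}
The residues of $Q^{-1}$ have rank one. So some subspace of $\K^r$ of dimension $r-i$ is annihilated by the residues at all $x_l$ with $l\le i$. Choose a basis of it, forming an integral $r\times(r-i)$ matrix $W$ whose reduction modulo elements of positive order has rank $r-i$. Then $Y=Q^{-1}W$ has no pole at these roots.

By Jacobi's formula for the minors of an inverse and the Cauchy--Binet formula, every $q\times q$ minor of $Y$ is a polynomial divided by $\det Q$. It therefore has the form $f(z)/\prod_{l>i}(z-x_l)$, with $f$ a polynomial. The denominator has Gauss valuation zero, so $v(f)\ge v_q(Q^{-1})=-\sum_{p\le q}a_p$. Evaluating at $\zeta$ gives
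\[
v_q(Y(\zeta))\ge-\sum_{p\le q}a_p-\sum_{l>i}\theta_l .
\]

On the other hand, by the Smith form, $Y(\zeta)$ is row equivalent to $\diag(t^{-b_p})W'$, where $W'$ is integral and its reduction has rank $r-i$. The first $i+q$ rows of this reduction have rank at least $q$. So these rows of $W'$ contain a $q\times q$ minor of order zero. Hence $v_q(Y(\zeta))\le-\sum_{p\le q}b_{p+i}$. Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Let $a_1\ge\dots\ge a_n\ge0$ be the exponents of $H(z)$ for the Gauss valuation.

\medskip\noindent\emph{Step 1: Normalization.}
We make three changes that preserve $v(dH)$ and the hypothesis. Each uses the fact that a nonzero polynomial over an extension field of $\C$ is nonzero at a generic complex point.

First, add $t^TZ$ to $H$, where $Z$ is a generic complex matrix. This does not change $dH$. Put $H$ in Smith form, apply the same operations to $Z$, and divide column $p$ of the sum by $t^{\min\{a_p,T\}}$. The result is integral, and for generic $Z$ its reduction has full column rank. So the new exponents are $\min\{a_p,T\}$. In the same way, $b_{k,p}$ becomes $\min\{b_{k,p},T\}\ge\hat b_{k,p}$. We may thus assume that
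\begin{equation}\label{eq:trunc}
0\le a_p\le T .
\end{equation}

Second, multiply $H$ on both sides by generic complex matrices. By the Cauchy--Binet formula, the leading $r\times r$ minor then attains $v_r$, for every $r$, both for $H(z)$ and for every $H(z_k)$. Consequently $H^{[r]}(z)$ has exponents $a_{n-r+1},\dots,a_n$, and $H^{[r]}(z_k)$ has exponents $b_{k,n-r+1},\dots,b_{k,n}$.

Third, replace $H(z)$ by $z^\nu H(\zeta+1/z)$ and $z_k$ by $1/(z_k-\zeta)$, for generic $\zeta\in\C$. This preserves the orders of all minors, and the $z_k$ remain distinct complex numbers. The new leading coefficient is the old $H(\zeta)$. So now $v(\det H_\nu^{[r]})=v_r(H)$ for all $r$.

\medskip\noindent\emph{Step 2: The leading coefficient.}
Gaussian elimination gives $H_\nu=\mathsf L\binom{\mathsf D}{0}\mathsf U$. Here $\mathsf L$ and $\mathsf U$ are lower and upper unitriangular, and the last $\Delta$ columns of $\mathsf L$ are those of the identity. Also $\mathsf D=\diag(\sigma_1,\dots,\sigma_n)$, with $v(\sigma_i)=a_{n+1-i}$. The nontrivial entries of $\mathsf L$ and $\mathsf U$ are ratios of minors of $H_\nu$ to leading minors of the same size, so they are integral. Eliminating one pivot at a time gives
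\[
dH_\nu=\pm\prod_i\sigma_i^{\bar n+n-2i}\;d\mathsf L\wedge d\mathsf D\wedge d\mathsf U,
\qquad\text{so}\qquad v(dH_\nu)\ge\sum_p(\Delta+2p-1)a_p .
\]
Write
\[
\mathsf L^{-1}H(z)\,\mathsf U^{-1}=\begin{pmatrix}\mathsf DP(z)\\G(z)\end{pmatrix},
\]
where $P$ is $n\times n$ and monic of degree $\nu$, and $G$ has $\Delta$ rows and degree less than $\nu$. Then
\[
dH=\pm(\det\mathsf D)^{n\nu}\,dH_\nu\wedge dP\wedge dG .
\]
The monic polynomial $\chi_r=\det P^{[r]}=\det H^{[r]}/(\sigma_1\cdots\sigma_r)$ has Gauss valuation zero, so its roots are integral. Moreover,
\begin{equation}\label{eq:chi}
v(\chi_r(z_k))=\sum_{p>n-r}(b_{k,p}-a_p)\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: The additional rows.}
Let $\mathcal V$ be the space of rows $f=g(\mathsf DP)^{-1}$, where $g$ is a polynomial row of degree less than $\nu$. Expand $f=f_1z^{-1}+f_2z^{-2}+\cdots$ at infinity. The map $g\mapsto(f_1,\dots,f_\nu)$ is block triangular, with determinant $\pm(\det\mathsf D)^{-\nu}$.

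The operator $\mathcal Tf=zf-f_1$ on $\mathcal V$ corresponds to multiplication of $g$ by $z$ modulo the rows of $P$. Its characteristic polynomial is therefore $\chi_n$. Also $(\mathcal T-z_k)^{-1}f=(f(z)-f(z_k))/(z-z_k)$. By partial fractions there are complex constants $\gamma_k$ such that
\[
\tilde f:=\prod_k(\mathcal T-z_k)^{-1}f=\sum_k\gamma_k\,\frac{f(z)-f(z_k)}{z-z_k}.
\]

Now let $g$ be a row of $G$. By Cramer's rule, the entries of $f$ are, up to sign, maximal minors of $\mathsf L^{-1}H\mathsf U^{-1}$ divided by $\det H^{[n]}$. Step 1 shows that $v(f)\ge0$ and $v(f(z_k))\ge0$ for all $k$. Hence $v(\tilde f)\ge0$. So $\tilde f$ is an integral polynomial row divided by $\chi_n$, and its expansion coefficients $\tilde f_l$ are integral.

The linear map $g\mapsto(\tilde f_1,\dots,\tilde f_\nu)$ depends only on $\mathsf D$ and $P$. Its determinant is $\pm(\det\mathsf D)^{-\nu}\prod_k\chi_n(z_k)^{-1}$. Make this change of variables in each of the $\Delta$ rows of $G$. By \eqref{eq:rules} and Step 2,
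\begin{equation}\label{eq:s3}
v(dH)\ge\sum_p(\bar n\nu+\Delta+2p-1)a_p+\Delta\sum_kv(\chi_n(z_k))+v(dP).
\end{equation}

\medskip\noindent\emph{Step 4: The monic part.}
For integral $x$, at most one of the numbers $v(x-z_k)$ is positive. So for integral $x,x'$,
\[
v(dx)\ge\sum_kv(x-z_k),\qquad v(x-x')\ge\sum_k\min\{v(x-z_k),v(x'-z_k)\}.
\]
Let $\theta_{k,1}\ge\theta_{k,2}\ge\cdots$ be the values of $v(x-z_k)$ at the roots $x$ of $\chi_n$. Lemma~\ref{lem:GZ}, with \eqref{eq:rules} and \eqref{eq:vand}, gives
\begin{equation}\label{eq:s4}
v(dP)\ge\sum_k\Big[\sum_{r<n}v(\chi_r(z_k))+\sum_{l\ge1}l\,\theta_{k,l}\Big].
\end{equation}

Fix $k$ and $i\ge0$. By \eqref{eq:trunc}, the difference $\hat b_{k,p+i}-a_p$ is nonnegative for $p+i\le c_k$ and nonpositive for $p+i\ge c_k+2$. So these differences are nonnegative up to some index $q$ and nonpositive after it. Apply Lemma~\ref{lem:roots} to $H^{[n]}$ with this $q$:
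\begin{equation}\label{eq:p1}
\sum_{l>i}\theta_{k,l}\ge\sum_{p\le n-i}(\hat b_{k,p+i}-a_p)^+ .
\end{equation}
Next take $q$ for $i=0$. In \eqref{eq:chi}, the terms with $p>\max\{q,n-r\}$ have a nonnegative sum, again by \eqref{eq:chi}. Discarding them gives
\begin{equation}\label{eq:p2}
v(\chi_r(z_k))\ge\sum_{p>n-r}(\hat b_{k,p}-a_p)^+ .
\end{equation}

\medskip\noindent\emph{Step 5: Summation over scales.}
For $0\le\tau<T$, let
\[
m(\tau)=\#\{p:a_p>\tau\},\qquad c_k(\tau)=\#\{p:\hat b_{k,p}>\tau\}.
\]
Thus $\bc(\tau)=\bc'$ for $\tau<\beta$, and $\bc(\tau)=\bc$ otherwise. The number $(\hat b_{k,p+i}-a_p)^+$ is the length of the set of $\tau$ with $m(\tau)<p\le c_k(\tau)-i$.

Substitute \eqref{eq:s4}--\eqref{eq:p2} into \eqref{eq:s3}, using $\sum_ll\,\theta_{k,l}=\sum_{i\ge0}\sum_{l>i}\theta_{k,l}$. At level $\tau$, each index $p$ with $m(\tau)<p\le c_k(\tau)$ is counted $\Delta+p-1$ times through \eqref{eq:p2}, and $c_k(\tau)-p+1$ times through \eqref{eq:p1}. The total is $\Delta+c_k(\tau)$. The first sum in \eqref{eq:s3} contributes $m(\tau)\big(\bar n\nu+\Delta+m(\tau)\big)$. Hence
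\begin{equation}\label{eq:int}
v(dH)\ge\int_0^TF\big(m(\tau),\bc(\tau)\big)\,d\tau .
\end{equation}

Finally, we check that $m=m(\tau)$ is admissible for $\bc(\tau)$. We may assume that $m<n$. Suppose that $e_k=c_k(\tau)-m\ge1$. Apply Lemma~\ref{lem:roots} to $H^{[n-m]}$ at $z_k$, with $i=e_k-1$ and $q=1$. The right side is $b_{k,c_k(\tau)}-a_{m+1}$, which is positive because $a_{m+1}\le\tau<b_{k,c_k(\tau)}$. So $\chi_{n-m}$ has at least $e_k$ roots $x$ with $v(x-z_k)>0$. These sets of roots are disjoint for different $k$, and $\chi_{n-m}$ has degree $(n-m)\nu$. This is admissibility.

The integrand in \eqref{eq:int} is therefore at least $\kappa(\bc(\tau))$, and $v(dH)\ge\Gamma$. \qed

\section{Proof of Lemma \ref{lem:bal}}\label{app:bal}

(a) We use two published facts.
\begin{itemize}
\item If $A$ has distinct eigenvalues, the eigenvalues of the nested leading blocks of $U^HAU$ are jointly uniform on the polytope defined by the interlacing inequalities \cite{Bar}.
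\item A log-concave density with mean zero and identity covariance is bounded above everywhere, and bounded below on the ball of radius $1/9$, by positive constants that depend only on the dimension \cite[Theorem 5.14]{LV}.
\end{itemize}
Suppose that $A$ has distinct eigenvalues. The diagonal of $U^HA^\circ U$ consists of differences of traces of the nested blocks. It is thus a linear image of a uniform law on a convex set, and so it is log-concave. It lies in the $(M-1)$-dimensional hyperplane of vectors with zero sum, and its law is invariant under permutations. Hence its mean is zero and its covariance on that hyperplane is scalar. Its mean squared norm is $\|A^\circ\|^2/(M+1)$. The second fact now gives (a). The constants are uniform, so repeated eigenvalues follow by approximation.

(b) Say that $V_1$ is neither $0$ nor $\C^M$. For Hermitian $X$, put $W(X)=\sum_k\Pi_{e^XV_k}$, and write $\Pi_k=\Pi_{V_k}$ and $\Pi_k^\perp=I-\Pi_k$. The derivative of $W$ at zero is
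\[
W'(0)Z=\sum_k\big(\Pi_k^\perp Z\Pi_k+\Pi_kZ\Pi_k^\perp\big).
\]
Let $\mathcal X$ be the real space of Hermitian $Z$ with $\Pi_1Z\Pi_1=\Pi_1^\perp Z\Pi_1^\perp=0$. Its dimension is at least $2(M-1)$, and its elements are traceless. For $Z\in\mathcal X$,
\[
\langle W'(0)Z,Z\rangle=2\sum_k\|\Pi_k^\perp Z\Pi_k\|^2\ge\|Z\|^2 .
\]
The map $W$ is smooth in $X$ and in the subspaces, which range over compact Grassmannians. So there is $r>0$, independent of the subspaces, such that $\langle W'(X)Z,Z\rangle\ge\frac12\|Z\|^2$ for $\|X\|\le r$ and $Z\in\mathcal X$. Integrating along segments in this ball gives
\[
\|W(X+Z)^\circ-W(X)^\circ\|\ge\tfrac12\|Z\| .
\]

Let $X$ be uniform on the ball. The set where $\|W(X)^\circ\|\le\eta$ meets each translate of $\mathcal X$ in a set of diameter at most $4\eta$. Its probability is therefore at most $C\eta^{2(M-1)}$. It follows that $\mathbb E\,\|W(X)^\circ\|^{-(M-1)}\le C$.

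Take $g=e^{-X}U$, with $U$ an independent Haar unitary matrix. Then $\sum_k\Pi_{g^{-1}V_k}=U^HW(X)U$. Applying (a) conditionally on $X$ and averaging proves (b). \qed

\end{document}
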